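\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\s}{\lie{s}}
\newcommand{\GR}{G_{\R}}
\newcommand{\KR}{K_{\R}}
\newcommand{\PR}{P_{\R}}
\newcommand{\LR}{L_{\R}}
\newcommand{\gR}{\g_{\R}}
\newcommand{\nR}{\lie{n}_{\R}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\creg}{\lie{c}^{\mathrm{reg}}}
\newcommand{\cone}{\mathfrak{C}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\slice}{\mathcal{S}}
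\newcommand{\sol}{\mathcal{A}}
\newcommand{\AV}{\mathcal{AV}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\tp}[1]{{}^t{#1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Asymptotic cones of arbitrary orbits]{Asymptotic cones of arbitrary orbits for symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex reductive group, $(G,K)$ a symmetric pair with Cartan decomposition $\g=\lie{k}\oplus\s$, and $\GR$ the corresponding real form. Nishiyama determined the asymptotic cone of the semisimple $K$-orbit attached to an even nilpotent element of $\s$. We determine the asymptotic cone of every $K$-orbit in $\s$, together with the multiplicities of its components.

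More precisely, the Jordan decomposition of $v\in\s$ gives a real Levi subgroup $\LR$ and a nilpotent $\LR$-orbit $\Omega$. We prove that the asymptotic cycle of $K\cdot v$ is the Kostant--Sekiguchi transform of the cycle of real orbits parabolically induced from $\Omega$. The proof rests on a homeomorphism, compatible with orbits, between the elements with real eigenvalues in $\gR$ and in $\s$. Chen and Nadler obtained such a homeomorphism in classical types and conjectured it in exceptional types; we construct it in all types. We also answer Nishiyama's question on the associated varieties of degenerate principal series.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected reductive algebraic group over $\C$, with Lie algebra $\g$. The asymptotic cone $\cone(Z)$ of a subvariety $Z\subset\g$ is the limit of $tZ$ as $t\to0$. Its components carry natural multiplicities, and so form a cycle $[\cone(Z)]$ (see \S\ref{sec:cone}). Borho and Kraft \cite{BK} showed that the asymptotic cone of a semisimple adjoint orbit is the closure of a Richardson orbit.

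Let $\GR$ be a real form of $G$ with Cartan involution $\theta$. Put $K=G^\theta$ and write $\g=\lie{k}\oplus\s$ for the Cartan decomposition. The following analogue of the Borho--Kraft theorem is the main result of \cite{Ni}.

\begin{theorem}[Nishiyama]\label{thm:nishiyama}
Let $\{x,h,y\}$ be a normal $\lie{sl}_2$ triple with $y=\bar x$, and put $a=i(x-y)\in\s$. If $x$ is even, then $\cone(K\cdot a)=\cl{G\cdot x\cap\s}$.
\end{theorem}

For other orbits, Bulois and Hivert \cite{BH} characterized the nilpotent orbits in the limit by means of Slodowy slices. They note that symmetric pairs lack a well behaved parabolic induction. In this paper we show that the parabolic induction of the real form plays this role, and that it gives the multiplicities too.

Let $v=v_s+v_n$ be the Jordan decomposition of an arbitrary $v\in\s$. After conjugating by $K$, we may assume that $L=Z_G(v_s)$ is a Levi factor of a parabolic subgroup $P=LN$, with both groups defined over $\R$. Let $\Omega\subset\lie{l}_\R$ be the nilpotent $\LR$-orbit which the Kostant--Sekiguchi correspondence of $L$ attaches to $v_n$. Let $\orb$ be the nilpotent $G$-orbit induced from $L\cdot v_n$. Write
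\[
\orb\cap\gR=\bigsqcup\nolimits_{j=0}^{\ell}\GR\cdot e_j,\qquad
\orb\cap\s=\bigsqcup\nolimits_{j=0}^{\ell}K\cdot x_j ,
\]
where $\GR\cdot e_j$ corresponds to $K\cdot x_j$. Our main theorem reads as follows.

\begin{theorem}\label{thm:intro-main}
For every $v\in\s$,
\[
[\cone(K\cdot v)]=\sum_{j=0}^{\ell}m_j\,[\cl{K\cdot x_j}],\qquad
m_j=\#\{\,g\PR\in\GR/\PR\mid g^{-1}\cdot e_j\in\Omega+\nR\,\}.
\]
\end{theorem}

If $v$ is semisimple, $m_j$ is the number of real points in a fiber of the moment map of $T^*(G/P)$. In the even case this map is birational, so all $m_j$ equal $1$ and we recover Theorem \ref{thm:nishiyama}. In general $m_j$ can be $0$, and it can exceed $1$ (\S\ref{sec:example}).

To prove the theorem, we transport the whole degeneration from $\s$ to $\gR$. We denote by a superscript ``$\re$'' the subset of elements with real eigenvalues in a faithful representation of $G$, and put $\KR=K\cap\GR$.

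\begin{theorem}\label{thm:intro-homeo}
There is a $\KR\times\R_{>0}$-equivariant homeomorphism $\Phi:\gR^{\re}\to\s^{\re}$ which maps each $\GR$-orbit real analytically onto a $K$-orbit in the same $G$-orbit. On nilpotent orbits it induces the Kostant--Sekiguchi correspondence.
\end{theorem}

For classical $\g$ this is a theorem of Chen and Nadler \cite{CN}, who use quiver varieties. Their homeomorphism can be used to obtain the support of the cycle in Theorem \ref{thm:intro-main} when $\g$ is classical and $v\in\s^{\re}$. The exceptional types are their Conjecture 1.21, which we prove (see Remark \ref{rem:CN}).

We use Nahm's equations. Kronheimer \cite{Kr1,Kr2}, Biquard \cite{Bi1} and Kovalev \cite{Ko} described individual orbits by these equations. Vergne \cite{Ve}, Biquard \cite{Bi2} and Bielawski \cite{Bie} rotated the solutions to match individual real and symmetric orbits, and Barbasch and Sepanski \cite{BS} compared the closure orders of nilpotent orbits. The variational and convexity arguments below go back to Donaldson \cite{Do}. The new point is that the solution depends continuously on its initial point even when the orbit changes. We prove everything that we need about the equations.

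Finally, Problem 4.6 of \cite{Ni} asks whether $\cone(K\cdot a)$ is the associated variety of the degenerate principal series attached to $a$, for every $a\in\s\cap\gR$. We show in \S\ref{sec:main} that it is, with multiplicities, and extend this to all parabolically induced representations. This step is a short deduction from a theorem of Adams and Vogan \cite{AV}. The integers $m_j$ already occur in Barbasch's formula for the wave front cycle of an induced representation \cite{Ba} (see also \cite{BB}). For semisimple $v$, one could therefore also reach Theorem \ref{thm:intro-main} by combining \cite{AV}, \cite{Ba} and the Schmid--Vilonen theorem \cite{SV}. Our proofs of Theorems \ref{thm:intro-main} and \ref{thm:intro-homeo} use none of these results.

\section{Asymptotic cone}\label{sec:cone}

We realize $G$ in $\mathrm{GL}_r(\C)$ so that $\GR$ is its group of real matrices and $\theta(g)=\tp{g}^{-1}$ (see \cite[\S2]{AV}). Then $\gR$ and $\s$ consist of the real and the symmetric matrices in $\g$. The algebra $\g$ is stable under $X\mapsto X^*=\tp{\bar X}$, and $U=G\cap\mathrm{U}(r)$ is a maximal compact subgroup of $G$. We put $\langle X,Y\rangle=\operatorname{Re}\tr XY^*$, $|X|^2=\langle X,X\rangle$ and $g\cdot X=gXg^{-1}$. The group $K$ may be disconnected, and $[\cl{K\cdot x}]$ means the sum of the irreducible components of $\cl{K\cdot x}$. We use the basic results of Kostant and Rallis \cite{KR} freely. In particular $\dim K\cdot v=\frac12\dim G\cdot v$, semisimple $K$-orbits are closed, and the nilpotent ones are finite in number.

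Let $Z\subset\s$ be a subvariety with ideal $I$, and let $\gr I$ be the ideal spanned by the top degree terms of the elements of $I$. Let $\mathcal{X}(Z)\subset\C\times\s$ be the closure of $\{(t,tX)\mid t\neq0,\ X\in Z\}$. It is flat over $\C$, and its fiber over $0$ is $\operatorname{Spec}\C[\s]/\gr I$.

\begin{definition}
The \emph{asymptotic cone} $\cone(Z)$ is the support of this fiber. If $Z$ is equidimensional, the cycle $[\cone(Z)]$ of the fiber is the \emph{asymptotic cycle} of $Z$.
\end{definition}

This is the affine asymptotic cone of \cite{BK,Ni}. By Krull's theorem, $\cone(K\cdot v)$ has pure dimension $\dim K\cdot v$. It consists of nilpotent elements, because the characteristic polynomial is constant on $K\cdot v$. Hence $[\cone(K\cdot v)]$ is a combination of closures of nilpotent orbits of dimension $\dim K\cdot v$.

Let $\{x,h,y\}$ be a normal $\lie{sl}_2$ triple, possibly zero, and let $\slice=x+\s^y$ be the Slodowy slice. We recall its standard properties (see \cite[\S2]{BH}). The action $\lambda(u)=u^2\Ad(u^{-h})$ of $\C^\times$ contracts $\slice$ to $x$ as $u\to0$, and $u^h\in K$. We have $\s=[\lie{k},x]\oplus\s^y$, and the action map $K\times\slice\to\s$ is smooth. So an orbit $K\cdot Y$ which meets $\slice$ does so transversally, in dimension $\dim K\cdot Y-\dim K\cdot x$.

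\begin{lemma}\label{lem:finite}
Let $\lie{c}$ be a vector space, and let $\mathcal{Y}\subset\lie{c}\times\s$ be a closed $K$-stable cone. Assume that its fiber over $0\in\lie{c}$ consists of nilpotent orbits of dimension at most $\dim K\cdot x$. Then $\mathcal{Y}\cap(\lie{c}\times\slice)$ is finite over $\lie{c}$, and its fiber over $0$ is contained in $\{x\}$.
\end{lemma}

\begin{proof}
The fiber over $0$ is finite and $\lambda$-stable, hence contained in $\{x\}$. The action $(u^2,\lambda(u))$ gives a positive grading on the coordinate ring of $\mathcal{Y}\cap(\lie{c}\times\slice)$, and the graded Nakayama lemma applies.
\end{proof}

We need a topological description of the multiplicities. Let $T$ be a subset of a topological space and $p$ a point of that space. We say that $T$ \emph{has $m$ branches at $p$} if $p$ has arbitrarily small neighborhoods $W$ such that $W\cap T$ has exactly $m$ connected components, each with $p$ in its closure. The number $m$ is unique. Indeed, if $W'\subset W$ are such neighborhoods for $m'$ and $m$, then every component of $W\cap T$ meets $W'$, so $m\le m'$, and the roles can be reversed. The notion depends only on the pair $(T\cup\{p\},p)$. For $Z\subset\g$ we put
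\[
T(Z)=\{(t,tX)\mid t>0,\ X\in Z\}\subset[0,\infty)\times\g .
\]

\begin{proposition}\label{prop:mult}
Let $v\in\s$, and let $x\in\s$ be nilpotent with $\dim K\cdot x=\dim K\cdot v$. Put $m=\#(K\cdot v\cap\slice)$. Then $m$ is the coefficient of $[\cl{K\cdot x}]$ in $[\cone(K\cdot v)]$, and $T(K\cdot v)$ has $m$ branches at $(0,x)$.
\end{proposition}

\begin{proof}
Put $\mathcal{X}=\mathcal{X}(K\cdot v)$, and let $\mathcal{X}_\slice$ be the scheme $\mathcal{X}\cap(\C\times\slice)$. By base change, $K\times\mathcal{X}_\slice\to\mathcal{X}$ is smooth. Hence $\mathcal{X}_\slice$ is flat over $\C$, and it is finite over $\C$ by Lemma \ref{lem:finite}. The boundary orbits of $K\cdot v$ are too small to meet $\slice$, so the fiber over $1$ consists of $m$ reduced points. The fiber over $0$ therefore has length $m$. This length is the multiplicity along $K\cdot x$, since smooth pullback preserves multiplicities.

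Let $\lie{q}$ be a complement of $\lie{k}^x$ in $\lie{k}$. The map $(\xi,Y)\mapsto e^\xi\cdot Y$ identifies a neighborhood of $(0,x)$ in $\lie{q}\times\slice$ with a neighborhood of $x$ in $\s$. In this chart $T(K\cdot v)$ is the product of $\lie{q}$ with $\{(t,Y)\mid t>0,\ Y\in tK\cdot v\cap\slice\}$. The latter set is the disjoint union of the $m$ arcs $t\mapsto(t,\lambda(\sqrt t)Y)$, where $Y\in K\cdot v\cap\slice$. Each arc tends to $(0,x)$.
\end{proof}

\section{Induced orbits for the real form}\label{sec:induced}

Let $z\in\s_\R=\s\cap\gR$ and $L=Z_G(z)$. Let $P=LN$ be a parabolic subgroup defined over $\R$ with Levi factor $L$. For a nilpotent $Y\in\lie{l}$, the map $\ad(z+Y)$ is invertible on $\lie{n}$. Therefore
\begin{equation}\label{eq:unipotent}
N\longrightarrow z+Y+\lie{n},\qquad u\longmapsto u\cdot(z+Y)
\end{equation}
is an isomorphism. It depends algebraically on $z$ and $Y$, and is defined over $\R$ if $Y$ is real.

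Let $\Omega\subset\lie{l}_\R$ be a nilpotent $\LR$-orbit and put $\orb_L=L\cdot\Omega$. By Lusztig and Spaltenstein \cite{LS}, a unique nilpotent $G$-orbit $\orb$ meets $\orb_L+\lie{n}$ in a dense open set, and
\[
\dim\orb=\dim\orb_L+2\dim\lie{n}.
\]
So the map $\mu:G\times_P(\cl{\orb_L}+\lie{n})\to\cl{\orb}$ has an irreducible source of dimension $\dim\orb$. It follows that $\mu^{-1}(\orb)$ is a single open orbit. This orbit lies in $G\times_P(\orb_L+\lie{n})$ and is finite over $\orb$.

\begin{definition}
For $e\in\orb\cap\gR$, the \emph{induction multiplicity} is the finite number
\[
m(e)=\#\{\,g\PR\in\GR/\PR\mid g^{-1}\cdot e\in\Omega+\nR\,\}.
\]
\end{definition}

Equivalently, $m(e)=\sum[Z_{\GR}(e'):Z_{\PR}(e')]$, where $e'$ runs over representatives of the $\PR$-orbits in $\GR\cdot e\cap(\Omega+\nR)$. Every component of $\Omega+\nR$ is Zariski dense in $\orb_L+\lie{n}$, so $\orb$ meets $\Omega+\nR$ in a dense set. Since $\GR/\PR$ is compact, we obtain
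\begin{equation}\label{eq:realcone}
\GR\cdot(\cl\Omega+\nR)=\bigcup\nolimits_{m(e)>0}\cl{\GR\cdot e}.
\end{equation}

\begin{proposition}\label{prop:real}
Let $e\in\gR$ be nilpotent with $\dim G\cdot e=\dim\orb$. The set $T=T(\GR\cdot(z+\Omega))$ has $m(e)$ branches at $(0,e)$ if $e\in\orb$, and no branches otherwise.
\end{proposition}

\begin{proof}
Put $M_\R=\KR\cap\LR=\KR\cap\PR$ and
\[
\widetilde Z=\GR\times_{\PR}(\cl\Omega+\nR)=\KR\times_{M_\R}(\cl\Omega+\nR).
\]
Let $\widetilde Z^\circ\subset\widetilde Z$ be the open manifold obtained by replacing $\cl\Omega$ with $\Omega$. As $\KR$ is compact, the map
\[
\Pi:[0,\infty)\times\widetilde Z\to[0,\infty)\times\gR,\qquad (t,[k,Y])\mapsto(t,k\cdot(tz+Y))
\]
is proper. For fixed $t>0$, \eqref{eq:unipotent} identifies it with $\GR\times_{\LR}(tz+\cl\Omega)\to\gR$. This map is injective by the uniqueness of the Jordan decomposition. Since $t\Omega=\Omega$, we see that $\Pi$ maps $(0,\infty)\times\widetilde Z^\circ$ homeomorphically onto $T$.

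If $e\notin\orb$, then $e\notin\cl\orb$, so $(0,e)$ lies outside the closed image of $\Pi$. If $e\in\orb$, then $\Pi^{-1}(0,e)$ consists of $m(e)$ points of $\{0\}\times\widetilde Z^\circ$; here we use $\cl\Omega\cap\orb_L=\Omega$. Choose small disjoint half balls $D_j$ about these points, open in $[0,\infty)\times\widetilde Z^\circ$. Let $W$ be the set of points of the image of $\Pi$ whose whole preimage lies in $\bigcup D_j$. By properness, $W$ is a neighborhood of $(0,e)$ in this image, and it shrinks with the $D_j$. The components of $W\cap T$ are the sets $\Pi(D_j\cap\{t>0\})$.
\end{proof}

\section{Kostant--Sekiguchi homeomorphism}\label{sec:homeo}

A \emph{Cayley triple} is an $\lie{sl}_2$ triple $\{e,a,f\}$ in $\gR$, possibly zero, with $f=\tp{e}$ and $a=[e,f]$. Every nilpotent $\GR$-orbit contains such an $e$. The Kostant--Sekiguchi correspondence is the bijection which sends $\GR\cdot e$ to $K\cdot\frac12(e+f-ia)$ \cite{Se}. We prove the following refinement of Theorem \ref{thm:intro-homeo}.

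\begin{theorem}\label{thm:homeo}
There is a continuous action $\phi\mapsto R_\phi$ of $\R/2\pi\mathbb{Z}$ on $\g^{\re}$ with the following properties.
\begin{enumerate}
\item It commutes with $U\times\R_{>0}$. Moreover $R_\pi X=X^*$ and $\cl{R_\phi X}=R_{-\phi}\bar X$.
\item It preserves each $G$-orbit, and is real analytic on it.
\item The map $\Phi=R_{\pi/2}$ restricts to a homeomorphism $\gR^{\re}\to\s^{\re}$, and $\Phi(\GR\cdot X)=K\cdot\Phi(X)$ for $X\in\gR^{\re}$.
\item If $z\in\s_\R$ commutes with a Cayley triple $\{e,a,f\}$, then $\Phi(z+e)=z+\frac12(e+f-ia)$.
\end{enumerate}
\end{theorem}

Let $A=(A_1,A_2,A_3)$ be a triple of functions of $t$ whose values are Hermitian matrices in $\g$. Nahm's equations are
\[
\dot A_1=i[A_2,A_3],\qquad \dot A_2=i[A_3,A_1],\qquad \dot A_3=i[A_1,A_2].
\]
They are invariant under $\mathrm{SO}(3)$ acting on the index. In terms of $B=A_2+iA_3$ they read
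\begin{equation}\label{eq:nahm}
\dot A_1=-\tfrac12[B,B^*],\qquad \dot B=-[A_1,B].
\end{equation}
Thus $B(t)=g(t)\cdot B(0)$, where $g(t)\in G$ solves $\dot g=-A_1g$ with $g(0)=1$. The derivative of $|A_j|^2$ is $2i\tr(A_1[A_2,A_3])$ for each $j$. Differentiating once more, we get
\begin{equation}\label{eq:convex}
|A_j|^2-|A_k|^2\ \text{is constant},\qquad
\tfrac12\bigl(|A_j|^2\bigr)''=|\dot A_1|^2+|\dot A_2|^2+|\dot A_3|^2 .
\end{equation}

Let $\sol$ be the set of solutions on $[0,\infty)$ with $A_1(t)\to0$ as $t\to\infty$. For $X\in\g$ with eigenvalues $\lambda_1,\dots,\lambda_r$, put $\nu(X)=\sum|\lambda_k|^2$. This function is continuous, and $\nu(X)\le|X|^2$ with equality for normal $X$. The semisimple part of $X$ lies in $\cl{G\cdot X}$ and is $G$-conjugate to a normal matrix. Hence $\nu(X)=\inf_{g\in G}|g\cdot X|^2$.

\begin{lemma}\label{lem:closed}
For a bounded solution on $[0,\infty)$, each $|A_j|$ is nonincreasing, and $|A_3|^2\to\sum(\operatorname{Im}\lambda_k)^2$, where the $\lambda_k$ are the eigenvalues of $B(0)$. A solution on $[0,\infty)$ lies in $\sol$ if and only if it is bounded and
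\begin{equation}\label{eq:key}
2|A_1(0)|^2=|B(0)|^2-\nu(B(0)).
\end{equation}
\end{lemma}

\begin{proof}
The elements of $\sol$ are bounded by \eqref{eq:convex}. For any bounded solution, $|A_j|^2$ is convex and bounded, hence nonincreasing, and \eqref{eq:convex} gives $\int|\dot A|^2dt<\infty$. So along some sequence $t_m\to\infty$, the triple $A(t_m)$ converges to a commuting triple. The limit of $B(t_m)$ is then normal and has the eigenvalues of $B(0)$. This gives the limit of $|A_3|^2$, and also $|B|^2\to\nu(B(0))$. As $|B|^2-2|A_1|^2$ is constant, $A_1\to0$ is equivalent to \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $A,A'\in\sol$ satisfy $B'(0)=k_0\cdot B(0)$ with $k_0\in G$. Put $k=g'k_0g^{-1}$, where $g,g'$ are attached to $A,A'$ as above. Then $|k|$ and $|k^{-1}|$ are nonincreasing, and
\[
\int_0^\infty t\sum\nolimits_j|A_j'k-kA_j|^2\,dt<\infty .
\]
If $k_0=1$, then $A=A'$.
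\end{lemma}

\begin{proof}
The self-adjoint operators $\Lambda_jY=A_j'Y-YA_j$ on matrices satisfy Nahm's equations. With $D=\Lambda_2+i\Lambda_3$ we have $\dot k=-\Lambda_1k$ and $Dk=0$. Hence $\ddot k=\frac12DD^*k+\Lambda_1^2k$ and $D^*k=2\Lambda_2k=-2i\Lambda_3k$. So $F=|k|^2$ satisfies
\[
\dot F=-2\langle\Lambda_1k,k\rangle,\qquad
\tfrac12\ddot F=2|\Lambda_1k|^2+|\Lambda_2k|^2+|\Lambda_3k|^2 .
\]
By Cauchy--Schwarz, $\dot F^2\le F\ddot F$, so $\log F$ is convex. Its derivative tends to $0$ because $\Lambda_1\to0$. Therefore $\dot F\le0$, and $\int_0^\tau t\ddot F\,dt=\tau\dot F(\tau)-F(\tau)+F(0)\le F(0)$. Exchanging $A$ and $A'$ gives the claim for $k^{-1}$.

If $k_0=1$, then $|k|^2\le r$ and $|k^{-1}|^2\le r$. The inequality $|k|^2+|k^{-1}|^2\ge2r$ holds for every invertible matrix. So $F$ is constant and all $\Lambda_jk$ vanish. At $t=0$ this says $A(0)=A'(0)$.
\end{proof}

\begin{proposition}\label{prop:exist}
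For each $X\in\g$ there is a unique $A\in\sol$ with $B(0)=X$. The map $H(X)=A_1(0)$ is continuous on $\g$.
\end{proposition}

\begin{proof}
Uniqueness is in Lemma \ref{lem:compare}. For existence, give $U\backslash G$ the complete invariant metric in which the speed of a path $\gamma=Ug$ is the norm of the Hermitian part of $\dot gg^{-1}$. For $\tau\ge1$, minimize
\[
E_\tau(\gamma)=\int_0^\tau\bigl(|\dot\gamma|^2+\tfrac12|g\cdot X|^2\bigr)\,dt
\]
over paths with $\gamma(0)=U$ and free endpoint. The potential is smooth and nonnegative, so a smooth minimizer exists. Lift it so that $g(0)=1$ and $A_1=-\dot gg^{-1}$ is Hermitian, and put $B=g\cdot X$. For Hermitian $\xi(t)\in\g$ with $\xi(0)=0$, the first variation along $e^{\epsilon\xi}g$ is
\[
\int_0^\tau\bigl(-2\langle A_1,\dot\xi\rangle+\langle[B,B^*],\xi\rangle\bigr)\,dt .
\]
Hence \eqref{eq:nahm} holds and $A_1(\tau)=0$. By \eqref{eq:convex}, $|A_1|$ is nonincreasing on $[0,\tau]$, and therefore so are all $|A_j|$. Moreover
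\[
2|A_1(0)|^2=|X|^2-|B(\tau)|^2 .
\]
Compare the minimizer with a path which reaches a fixed point $Ug_0$ at time $1$ and stays there. This gives $\frac\tau2|B(\tau)|^2\le C(g_0)+\frac\tau2|g_0\cdot X|^2$. Since $g_0$ is arbitrary, $|B(\tau)|^2\to\nu(X)$ as $\tau\to\infty$. These solutions are uniformly bounded, and their initial values converge along a sequence $\tau\to\infty$. The limit is a bounded solution on $[0,\infty)$ satisfying \eqref{eq:key}, so it lies in $\sol$.

By \eqref{eq:key}, $|H(X)|\le|X|$, so it remains to show that $H$ has a closed graph. Suppose that $X_m\to X$ and $H(X_m)\to H_0$. The corresponding solutions are uniformly bounded by Lemma \ref{lem:closed}. So the solution with $A_1(0)=H_0$ and $B(0)=X$ exists on $[0,\infty)$ and is bounded. It satisfies \eqref{eq:key} by the continuity of $\nu$. Thus $H_0=H(X)$.
\end{proof}

\begin{lemma}\label{lem:analytic}
The map $H$ is real analytic on each $G$-orbit.
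\end{lemma}

\begin{proof}
By uniqueness, $H$ is the restriction of the same map for $\mathrm{GL}_r(\C)$, so we may take $G=\mathrm{GL}_r(\C)$. Fix $A\in\sol$ and put $X=B(0)$. For a function $q$ on $[0,\infty)$ with values in the space $\mathcal H$ of Hermitian matrices, put
\[
\Delta q=\ddot q-\sum\nolimits_j[A_j,[A_j,q]],\qquad |\nabla q|^2=|\dot q|^2+\sum\nolimits_j|[A_j,q]|^2 .
\]
Then $\frac12(|q|^2)''=|\nabla q|^2+\langle\Delta q,q\rangle$. Let $\mathcal E$ and $\mathcal B$ be the Banach spaces of continuous, respectively $C^2$, functions to $\mathcal H$ with finite norms
\begin{gather*}
\|f\|_{\mathcal E}=\sup|f|+\textstyle\int t|f|\,dt,\\
\|q\|_{\mathcal B}=\sup|q|+\sup|\dot q|+\bigl(\textstyle\int t|\nabla q|^2dt\bigr)^{1/2}+\|\Delta q\|_{\mathcal E}.
\end{gather*}

We claim that $q\mapsto(\Delta q,q(0))$ is an isomorphism $\mathcal B\to\mathcal E\oplus\mathcal H$. It is injective, since $|q|^2$ is convex and bounded when $\Delta q=0$. For surjectivity, consider $\Delta q=f$ on $[0,\tau]$, $\tau\ge1$, with $q(0)=q_0$ and $\dot q(\tau)=0$. Any solution satisfies, for $0\le s\le\tau$,
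\[
\tfrac12|q(s)|^2+\int_0^\tau\min(s,t)|\nabla q|^2dt=\tfrac12|q_0|^2-\int_0^\tau\min(s,t)\langle f,q\rangle\,dt .
\]
So this linear boundary value problem has at most one solution, and hence exactly one. The identity bounds $\sup|q|$ and $\int t|\nabla q|^2dt$ independently of $\tau$. The equation then bounds $\ddot q$, and therefore $\dot q$. A limit along a sequence $\tau\to\infty$ proves the claim.

Now consider, for $p=1+q$, the equation
\begin{equation}\label{eq:p}
\Delta p=(\dot p+[A_1,p])\,p^{-1}(\dot p-[A_1,p])-[B,p]\,p^{-1}[B^*,p].
\end{equation}
The right side is an analytic map to $\mathcal E$ from a neighborhood of $q=0$ in $\mathcal B$, and it vanishes to second order at $0$. By the analytic implicit function theorem, for $k_0\in G$ near $1$ there is a solution $p$ with $p(0)=k_0^*k_0$ which is real analytic in $k_0$.

Put $w=p^{-1}(\dot p-[A_1,p])$ and solve $\dot k=\frac12kw$ with $k(0)=k_0$. Then $k^*k=p$, because both sides solve $\dot u=\frac12(w^*u+uw)$. Define
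\[
A_1'=k\cdot(A_1-\tfrac12w),\qquad B'=k\cdot B.
\]
The matrix $k^*A_1'k=\frac12(pA_1+A_1p-\dot p)$ is Hermitian, hence so is $A_1'$. Using \eqref{eq:nahm} for $A$, we compute $\dot B'=-[A_1',B']$ and
\[
k^{-1}\cdot\bigl(2\dot A_1'+[B',B'^*]\bigr)=-\dot w-[A_1,w]+[B,p^{-1}[B^*,p]].
\]
Multiplied on the left by $p$, the right side becomes the right side of \eqref{eq:p} minus $\Delta p$, which is zero. So $A'$ is a solution. It is bounded, and $\liminf|A_1'|=0$ because $\int t|w|^2dt<\infty$. By Lemma \ref{lem:closed}, $A'\in\sol$. Therefore $H(k_0\cdot X)=k_0\cdot(A_1(0)-\frac12w(0))$, which is real analytic in $k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homeo}]
By Lemma \ref{lem:closed} and Proposition \ref{prop:exist}, $\g^{\re}$ is identified with the set of solutions with $A_1\to0$ and $A_3\to0$. This set is stable under the rotations
\[
A^\phi=(\cos\phi\,A_1+\sin\phi\,A_3,\ A_2,\ \cos\phi\,A_3-\sin\phi\,A_1).
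\]
We obtain a circle action on $\g^{\re}$, given by the continuous formula
\begin{equation}\label{eq:R}
R_\phi X=\tfrac12(X+X^*)+\tfrac12\cos\phi\,(X-X^*)-i\sin\phi\,H(X).
\end{equation}

(1) Equations \eqref{eq:nahm} are invariant under $U$, under $A(t)\mapsto cA(ct)$ for $c>0$, and under $(A_1,B)\mapsto(\bar A_1,\bar B)$. By uniqueness $H$ commutes with these operations. Now use \eqref{eq:R}.

(4) Let $s\in\g$ be Hermitian, and let it commute with an $\lie{sl}_2$ triple $\{n,[n,n^*],n^*\}$ in $\g$, possibly zero. Then
\begin{equation}\label{eq:model}
A_1=\frac{[n,n^*]}{2(1+t)},\qquad B=s+\frac{n}{1+t}
\end{equation}
lies in $\sol$, so $H(s+n)=\frac12[n,n^*]$. This proves (4). More generally $R_\phi(s+n)=s+n_\phi$, where $n_\phi$ lies in the span of the triple. If $n\ne0$, a $2\times2$ matrix computation shows that $n_\phi$ is a nonzero nilpotent. Hence $s+n_\phi\in G\cdot(s+n)$.

(2) Let $X\in\g^{\re}$. Its orbit contains an element $s+n$ as above. Indeed, the semisimple part is conjugate to a Hermitian $s$, and a homomorphism $\mathrm{SL}_2\to Z_G(s)$ can be conjugated so that it maps $\mathrm{SU}(2)$ into $U$. Apply Lemma \ref{lem:compare} to the solution $A$ in \eqref{eq:model} and the solution $A'$ of $X$. Along some sequence $t_m\to\infty$ we get $k^{-1}\cdot A_j'=A_j+o(1/t_m)$ for all $j$. The rotated solution $A'^\phi$ has its $B$-component in $G\cdot R_\phi X$ for all $t$. So this orbit contains elements
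\[
Y_m=s+\epsilon_m(n_\phi+o(1)),\qquad \epsilon_m=1/(1+t_m).
\]
The map $[\g,s]\times\g^s\to\g$, $(\xi,\eta)\mapsto e^\xi\cdot(s+\eta)$, is a local analytic isomorphism at $0$, with differential $[\xi,s]+\eta$. Since $n_\phi\in\g^s$, the element $Y_m$ is conjugate to $s+\eta_m$ with $\eta_m\in\g^s$ and $\eta_m/\epsilon_m\to n_\phi$.

The elements $s+\eta_m$ are all conjugate and tend to $s$, so they have the eigenvalues of $s$. As $\eta_m$ commutes with $s$ and tends to $0$, it is nilpotent for large $m$. It is then $Z_G(s)$-conjugate to $\eta_m/\epsilon_m$. Thus $s+\eta_m/\epsilon_m\in G\cdot R_\phi X$, and in the limit $s+n_\phi\in\cl{G\cdot R_\phi X}$. This shows that $X\in\cl{G\cdot R_\phi X}$. The same statement for $R_\phi X$ and $-\phi$ gives $R_\phi X\in\cl{G\cdot X}$, so the two orbits coincide. Analyticity follows from \eqref{eq:R} and Lemma \ref{lem:analytic}.

(3) By (1), $\tp{\Phi(X)}=R_\pi\cl{R_{\pi/2}X}=\Phi(\bar X)$. So $\Phi(X)$ is symmetric if and only if $X$ is real. By (2), $\Phi$ maps $G\cdot X\cap\gR$ homeomorphically onto $G\cdot X\cap\s$. The connected components of these two manifolds are the orbits of the identity components $\GR^\circ$ and $K^\circ$. This is because $[\g,X]\cap\gR=[\gR,X]$ for $X\in\gR$, and $[\g,Y]\cap\s=[\lie k,Y]$ for $Y\in\s$. Finally $\GR=\KR\GR^\circ$, $K=\KR K^\circ$, and $\Phi$ commutes with $\KR$.
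\end{proof}

\begin{remark}\label{rem:CN}
By (1) and (2), the maps $X\mapsto R_{\pi c}\bar X$, $0\le c\le1$, form a continuous family of involutions of $\g^{\re}$ joining complex conjugation to $-\theta$. They are $\KR\times\R_{>0}$-equivariant and carry $G$-orbits real analytically to $G$-orbits. Together with (3), this gives Theorems 1.3 and 1.4 of \cite{CN} in all types, which is their Conjecture 1.21 (we follow the arXiv numbering). The scalars $\R^\times$ in those statements must be read as $\R_{>0}$. Indeed, for $\mathrm{SL}_2(\R)$ the scalar $-1$ exchanges the two nonzero real nilpotent orbits, but preserves both nonzero nilpotent $K$-orbits.
\end{remark}

\section{Asymptotic cone for symmetric pair}\label{sec:main}

Let $\lie a$ be the complexification of a maximal abelian subspace $\lie a_\R\subset\s_\R$. Let $v=v_s+v_n\in\s$. After conjugating by $K$ we have $v_s\in\lie a$. Put $L=Z_G(v_s)$ and $M=K\cap L$, and set
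\[
\lie c=\{z\in\lie a\mid[z,\lie l]=0\},\qquad \creg=\{z\in\lie c\mid Z_G(z)=L\}.
\]
The restricted roots are real on $\lie a_\R$. So $\lie c$ is defined over $\R$, and $\creg$ is the complement of finitely many hyperplanes in $\lie c$. In particular $\creg$ is connected and meets $\lie a_\R$, and we are in the setting of \S\ref{sec:induced}. Choose $P=LN$ as there. Let $\Omega$ be the $\LR$-orbit corresponding to $M\cdot v_n$, and define $\orb$ and $m(e)$ accordingly. Note that $2\dim K\cdot v=\dim L\cdot v_n+2\dim\lie n=\dim\orb$.

The first step is to make the eigenvalues of $v$ real. The argument follows the study of sheets through slices in \cite{Ka,BH}.

\begin{lemma}\label{lem:constant}
Let $C\subset\lie l\cap\s$ be a closed $M$-stable set of nilpotent elements. The map
\[
\Psi:\creg\times(K\times_MC)\to\creg\times\s,\qquad(z,[k,Y])\mapsto(z,k\cdot(z+Y))
\]
is proper and injective. The cycle $[\cone(K\cdot(z+v_n))]$ is independent of $z\in\creg$.
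\end{lemma}

\begin{proof}
Injectivity follows from the uniqueness of the Jordan decomposition. Let $\mathcal N_L$ be the nilpotent variety of $\lie l$. Since $K\cdot v_s$ is closed, $K/M$ is closed in $G/L$. So the source of $\Psi$ is closed in $\creg\times(G\times_L\mathcal N_L)$. The isomorphism \eqref{eq:unipotent} holds for all $z\in\creg$. It shows that $(z,[g,Y])\mapsto(z,gP,g\cdot(z+Y))$ is a closed embedding of the latter variety in $\creg\times G/P\times\g$. As $G/P$ is complete, $\Psi$ is proper.

Take $C=\cl{M\cdot v_n}$. Let $x\in\s$ be nilpotent with $\dim K\cdot x=\dim K\cdot v$, and let $\slice$ be its slice. The closure $\mathcal Y$ of the image of $\Psi$ in $\lie c\times\s$ is a $K$-stable cone. For $(z,X)\in\mathcal Y$, the matrices $X$ and $z$ have the same eigenvalues, and $\dim K\cdot X\le\dim K\cdot v$ by semicontinuity. By Lemma \ref{lem:finite}, $\mathcal W=\Psi^{-1}(\creg\times\slice)$ is proper over $\creg$.

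Only orbits of dimension at least $\dim K\cdot x$ meet $\slice$. So $\mathcal W$ lies in the manifold $\creg\times(K\times_M(M\cdot v_n))$, and its fiber over $z$ is $K\cdot(z+v_n)\cap\slice$. These intersections are transversal and finite, so $\mathcal W\to\creg$ is a local homeomorphism. Being proper, it is a finite covering of a connected space. Now apply Proposition \ref{prop:mult}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $e_0,\dots,e_\ell$ represent the $\GR$-orbits in $\orb\cap\gR$. Then
\[
[\cone(K\cdot v)]=\sum_{j=0}^\ell m(e_j)\,[\cl{K\cdot\Phi(e_j)}],\qquad
\cone(K\cdot v)=\Phi\bigl(\GR\cdot(\cl\Omega+\nR)\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:constant} we may assume that $v_s=z\in\lie a_\R$. After conjugating by $M$, we may also assume that $v_n=\frac12(e'+f'-ia')$ for a Cayley triple $\{e',a',f'\}$ in $\lie l_\R$ with $e'\in\Omega$. Theorem \ref{thm:homeo}(3),(4) gives
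\[
\Phi(\GR\cdot(z+\Omega))=K\cdot v.
\]
Since $\Phi$ commutes with positive scalars, the homeomorphism $\mathrm{id}\times\Phi$ carries $T(\GR\cdot(z+\Omega))$ onto $T(K\cdot v)$.

Let $x\in\s$ be nilpotent with $\dim K\cdot x=\dim K\cdot v$, and put $e=\Phi^{-1}(x)$. Then $G\cdot e=G\cdot x$ has dimension $\dim\orb$. By Proposition \ref{prop:mult}, the coefficient of $[\cl{K\cdot x}]$ is the number of branches of $T(K\cdot v)$ at $(0,x)$. This equals the number of branches of $T(\GR\cdot(z+\Omega))$ at $(0,e)$. By Proposition \ref{prop:real}, it is $m(e)$ if $e\in\orb$, and $0$ otherwise. This proves the first formula. The second follows from it and \eqref{eq:realcone}.
\end{proof}

By Theorem \ref{thm:homeo}(4), $K\cdot\Phi(e_j)$ is the orbit $K\cdot x_j$ of the Introduction, so Theorem \ref{thm:intro-main} is proved.

\begin{corollary}\label{cor:ss}
Let $a\in\lie a$, let $\orb$ be the Richardson orbit of $L=Z_G(a)$, and let $d$ be the degree of the moment map $\mu:T^*(G/P)\to\cl\orb$. The multiplicity of $\cl{K\cdot x_j}$ in $\cone(K\cdot a)$ is the number of real points of $\mu^{-1}(e_j)$. It is at most $d$ and congruent to $d$ modulo $2$. In particular, if $d$ is odd, then $\cone(K\cdot a)=\cl{\orb\cap\s}$.
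\end{corollary}

\begin{proof}
Here $\Omega=\{0\}$, and the set of real points of $G/P$ is $\GR/\PR$. The fiber $\mu^{-1}(e_j)$ has $d$ points, and its non-real points occur in conjugate pairs.
\end{proof}

In Theorem \ref{thm:nishiyama}, $a$ is the neutral element of a Cayley triple $\{e,a,f\}$ with $e\in G\cdot x$ even. We can take for $P$ the Jacobson--Morozov parabolic of $e$. Then $\orb=G\cdot e$ and $Z_G(e)\subset P$, so $d=1$. Thus Corollary \ref{cor:ss} contains that theorem, and shows that all its multiplicities are $1$.

\medskip

We turn to associated varieties, identifying $\s^*$ with $\s$ by the trace form. For a Harish-Chandra module $V$ of finite length, $\AV(V)$ is the support of $\gr V$, and $\AC(V)$ denotes the top dimensional part of its cycle. We use the following result.

\begin{theorem}[Adams--Vogan {\cite[\S4 and Corollary 10.9]{AV}}]\label{thm:AV}
Let $E$ and $E'$ be finitely generated $K$-equivariant $\C[\s]$-modules supported on the nilpotent variety. If they are isomorphic as $K$-modules, then they have the same class in the equivariant Grothendieck group of the nilpotent variety. Consequently they have the same support, and the same multiplicities along its components.
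\end{theorem}

\begin{corollary}\label{cor:AV}
Let $a\in\creg$. Let $V$ be a Harish-Chandra module of finite length for $\LR$, with $\AC(V)=\sum_kn_k[\cl{M\cdot y_k}]$, and put $I(V)=\Ind_{\PR}^{\GR}V$. Then
\[
\AV(I(V))=\cone\bigl(K\cdot(a+\AV(V))\bigr),\qquad
\AC(I(V))=\sum\nolimits_kn_k\,[\cone(K\cdot(a+y_k))].
\]
In particular, for every $a\in\s_\R$ and every character $\chi$ of $\PR$, the degenerate principal series $\Ind_{\PR}^{\GR}\chi$ has associated variety $\cone(K\cdot a)$ and associated cycle $[\cone(K\cdot a)]$.
\end{corollary}

\begin{proof}
Put $C=\AV(V)$. Filter $\gr V$ by the powers of the ideal of $C$, and let $F$ be the sum of the subquotients. It is an $M$-equivariant coherent sheaf on the reduced variety $C$, with the same $M$-types, support and cycle as $\gr V$. Induce it to a $K$-equivariant sheaf on the affine variety $K\times_MC$, and let $E$ be its space of sections. By Lemma \ref{lem:constant}, $[k,Y]\mapsto k\cdot(a+Y)$ is finite and injective. So $E$ is a finitely generated $\C[\s]$-module with support $K\cdot(a+C)$ and top dimensional cycle $\sum n_k[\cl{K\cdot(a+y_k)}]$.

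Choose a $K$-stable good filtration of $E$. Its Rees module has no $t$-torsion, so it has support $\mathcal X(\supp E)$ and the same generic multiplicities as $E$. Its quotient by $t$ is $\gr E$. Therefore $\gr E$ has support $\cone(\supp E)$. By \cite[Lemma A.2.7]{Fu}, its top dimensional cycle is $\sum n_k[\cone(K\cdot(a+y_k))]$. Since $\GR=\KR\PR$, we have isomorphisms of $K$-modules
\[
\gr E\simeq E\simeq\Ind_M^KV\simeq I(V)\simeq\gr I(V).
\]
Apply Theorem \ref{thm:AV}.
\end{proof}

This answers \cite[Problem 4.6]{Ni} affirmatively.

\begin{remark}
Corollary \ref{cor:AV} and Theorem \ref{thm:main} together compute $\AC(I(V))$ in terms of real induction. They recover the formula which follows from \cite{Ba} and \cite{SV}, without the use of wave front cycles.
\end{remark}

\section{Examples: Klingen parabolics and $G_2$}\label{sec:example}

Let $\GR=\mathrm{Sp}(2n,\R)$ with $n\ge2$. Then $K=\mathrm{GL}_n(\C)$, and $\s$ is the space of pairs $(b,c)$ of symmetric $n\times n$ matrices. Take $a=(E_{11},E_{11})$. The parabolic $\PR$ is the stabilizer of a line $l\subset\R^{2n}$. Under $\gR\simeq S^2\R^{2n}$ we have $\nR=l\cdot l^\perp$.

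The Richardson orbit has Jordan type $[2^2\,1^{2n-4}]$. Its real points are the quadratic tensors of rank two supported on an isotropic plane. They form three orbits, indexed by the signature $(p,q)$ with $p+q=2$. These correspond to the $K$-orbits $\mathbb{O}_{p,q}$ defined by $bc=0$, $\operatorname{rank}b=p$ and $\operatorname{rank}c=q$. The fiber of $\mu$ over a tensor consists of its two linear factors, and these are real exactly in signature $(1,1)$. Corollary \ref{cor:ss} gives
\[
[\cone(K\cdot a)]=2\,[\cl{\mathbb{O}_{1,1}}].
\]
So two of the three components of $\cl{\orb\cap\s}$ are absent, and the third is doubled. This can be checked directly. In the irreducible cone of pairs $(b,c)=(u\,\tp{u},\,w\,\tp{w})$ with $u,w\in\C^n$, the orbit $K\cdot a$ is the hypersurface $\tr bc=1$. Its asymptotic cycle is the divisor of $\tr bc=(\tp{u}w)^2$.

\medskip

Next let $\GR$ be split of type $G_2$, with short simple root $\alpha$ and long simple root $\beta$. Take $a\in\lie a_\R$ with $\beta(a)=0$ and $\alpha(a)>0$. Then $\lie n$ is spanned by the positive root spaces other than $\g_\beta$. Let $Q$ be the other standard maximal parabolic, whose Levi factor $\mathrm{GL}_2$ has the roots $\pm\alpha$. This $\mathrm{GL}_2$ acts on $\bigoplus_{j=0}^3\g_{\beta+j\alpha}$ as on binary cubics. A cubic $e$ with distinct roots lies in the subregular orbit $\orb$, and $Q$ is its Jacobson--Morozov parabolic. There are two real orbits in $\orb$, represented by cubics $e_+$ with three real roots and $e_-$ with one.

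For $g\in\mathrm{GL}_2$, we have $g^{-1}\cdot e\in\lie n$ if and only if the $\g_\beta$-component of $g^{-1}\cdot e$ vanishes. This says that $gP\in QP/P\simeq\mathbb P^1$ is a root of $e$. Since $\dim\orb=10=2\dim\lie n$, the orbit $\orb$ is the Richardson orbit of $P$. The fiber $\mu^{-1}(e)$ is a single orbit of $Z_G(e)\subset Q$, so it consists of exactly these three roots. Corollary \ref{cor:ss} gives
\[
[\cone(K\cdot a)]=3\,[\cl{K\cdot\Phi(e_+)}]+[\cl{K\cdot\Phi(e_-)}].
\]
Thus components lying in the same $G$-orbit can have different positive multiplicities. By Corollary \ref{cor:AV}, this is also the associated cycle of $\Ind_{\PR}^{\GR}\chi$ for every character $\chi$.

\end{document}
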